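\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\Knum{K_{\mathrm{num}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{An elementary proof of the Bayer--Macr\`i Positivity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Macr\`i showed that a family of Bridgeland-semistable complexes induces a nef divisor class on its base, and that this class has degree zero exactly on the curves of $S$-equivalent objects. We prove the whole theorem by one induction on the Jordan--H\"older length. The induction rests on a single lemma, proved by linear algebra and Riemann--Roch on a curve. It needs no t-structure on a product and no deformation of the stability condition.
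\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In this note, we give a short proof of the main result of \cite{BM}, the Positivity Lemma. The proof differs from the original in two ways. It obtains nefness and both directions of the criterion for degree zero at the same time, and it handles only families all of whose fibers are semistable. The second point is what removes the need for the Abramovich--Polishchuk theory of families of t-structures.

\subsection*{The divisor class and its positivity}
Let $X$ be a smooth projective complex variety, and let $\sigma=(Z,\PP)$ be a numerical Bridgeland stability condition on $\Db(X)$. Let $S$ be a proper algebraic space over $\C$, with arbitrary singularities. Consider a family of $\sigma$-semistable objects of class $v$ over $S$. As in \cite[Sections 3 and 4]{BM}, this is an $S$-perfect complex $\EE$ on $S\times X$ whose fibers $\EE_s$ at closed points are semistable of class $v$ and of one fixed phase. For an integral projective curve $C\subset S$, put
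\begin{equation}\label{eq:ell}
\ell_{\sigma,\EE}.C:=\Im\left(-\frac{Z(\Phi_\EE(\OO_C))}{Z(v)}\right),
\end{equation}
where $\Phi_\EE$ is the integral functor with kernel $\EE$.

\begin{Thm}[Bayer--Macr\`i]\label{thm:main}
Formula \eqref{eq:ell} defines a class $\ell_{\sigma,\EE}\in N^1(S)$, which does not change when $\EE$ is twisted by a line bundle from $S$. Every integral projective curve $C\subset S$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\ell_{\sigma,\EE}.C=0$, and the objects $\EE_c$ for $c\in C$ are all $S$-equivalent.
\item[(ii)] $\ell_{\sigma,\EE}.C>0$, and each $S$-equivalence class contains $\EE_c$ for only finitely many $c\in C$.
\end{enumerate}
In particular, $\ell_{\sigma,\EE}$ is nef, and its degree on $C$ vanishes precisely when two general points of $C$ give $S$-equivalent objects.
\end{Thm}

This contains \cite[Theorems 1.1 and 4.1]{BM}. Taking $S=C$ gives the version for curves mapping to the moduli stack, \cite[Positivity Lemma 3.3]{BM}. We do not revisit the applications to K3 surfaces in \cite{BM}.

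\subsection*{The proof: Overview}
We may assume that $C$ is smooth and that the fibers have phase $1$. We then ask whether some stable object $F$ of phase $1$ embeds into infinitely many fibers.

If so, there are nonzero morphisms $M\boxtimes F\to\EE$ with $M$ a line bundle on $C$. When $M$ has the largest possible degree, such a morphism is nonzero on \emph{every} fiber. Its cone is therefore a family of shorter semistable objects, and induction applies.

If not, each $S$-equivalence class occurs only finitely often. Moreover, the Harder--Narasimhan phases of $\Phi_\EE(L)$ lie in $[0,1)$ for every line bundle $L$, and for $\deg L\gg0$ this forces $\ell_{\sigma,\EE}.C>0$. Both cases are applications of Lemma \ref{lem:key}.

\subsection*{Relations to earlier work}

\subsubsection*{The original proof}
Bayer and Macr\`i first reduce to a rational central charge, using Bridgeland's deformation theorem and the wall-and-chamber structure \cite[Lemma 2.5]{BM}. The heart is then Noetherian, so \cite{AP,Pol} provide a t-structure on $\Db(C\times X)$. They show that $\EE$ lies in its heart, and deduce nefness. The criterion for degree zero takes three more lemmas \cite[Lemmas 3.7--3.9]{BM}: a semicontinuity argument, a description of the subobjects of a constant family in the new heart, and a filtration of $\EE$ in that heart.

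None of these results is used here. We do borrow two ideas from the proof of \cite[Lemma 3.9]{BM}: splitting off families of the form $M\boxtimes F$, and the dimension count in the implication (a)$\Rightarrow$(b) of Lemma \ref{lem:key}. The morphism $M\boxtimes F\to\EE$ constructed there may vanish on some fibers, so its cone need not be a family of semistable objects; this is why that argument takes place in a heart on $C\times X$. Our remedy, maximizing $\deg M$, imitates the classical way of finding a line subbundle in a vector bundle on a curve.

\subsubsection*{Direct proofs of nefness}
Short proofs of the inequality $\ell_{\sigma,\EE}.C\ge0$ are already known. Haiden, Katzarkov, Kontsevich and Pandit prove it in a categorical setting in \cite[Theorem 2.16]{HKKP}. The closest work to ours is \cite[Lemma 2.2]{MY}, where Mizuno and Yoshida show that $\Phi_\EE(\OO_C)$ has phases in $[0,1]$ by taking determinants along a linear system on $C$. The eigenvalue step in Lemma \ref{lem:key} is their argument. We extend it from functors that turn nonzero maps of line bundles into isomorphisms to functors that turn them into injections, which lets us test against objects of phase exactly $1$.

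For the inequality alone, we claim no improvement on \cite{MY}. However, neither of these two results identifies the curves of degree zero, and the proofs of that half of the theorem known to us all go through the argument of \cite{BM}. It is the half that gives strict nefness on moduli spaces. It is quoted for that purpose in \cite[Theorem 21.25]{BLMNPS}, and from there in the recent work on projectivity \cite{MY,NTT}. The contribution of this note is to prove the complete theorem with the elementary tools that \cite{MY} uses for the inequality.

\subsection*{Outline of the paper}
Section \ref{sec:review} lists the properties of stability conditions that we need. Section \ref{sec:positivity} treats families over a smooth curve and contains the whole argument for positivity. Section \ref{sec:divisor} makes the routine passage to an arbitrary base.

\subsection*{Notation and conventions}
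We work over $\C$. Points are closed points, and pull-backs, push-forwards and tensor products are derived. We write $p_S,p_X$ for the projections of $S\times X$, and $\Phi_\EE(-)=p_{X*}(\EE\otimes p_S^*(-))$. Thus $\Phi_\EE(k(s))=\EE_s$ for the skyscraper sheaf $k(s)$. For a line bundle $L$ on a curve, $L|_c$ means $L\otimes k(c)\cong k(c)$. The group $\Knum(X)$ is the quotient of the Grothendieck group by the kernel of the Euler form $\chi$, and $N^1(S)$ is $\Pic(S)\otimes\R$ modulo numerical equivalence.

\section{Review: Phases and stable factors}\label{sec:review}

Following \cite{Bri}, a numerical stability condition consists of a homomorphism $Z\colon\Knum(X)\to\C$ and full additive subcategories $\PP(\phi)\subset\Db(X)$, for $\phi\in\R$. The nonzero objects of $\PP(\phi)$ are called semistable of phase $\phi$. The axioms are:
\begin{itemize}
\item $Z(E)\in\R_{>0}\,e^{i\pi\phi}$ for $0\ne E\in\PP(\phi)$, and $\PP(\phi+1)=\PP(\phi)[1]$.
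\item $\Hom(\PP(\phi),\PP(\psi))=0$ whenever $\phi>\psi$.
\item Every $E\neq0$ is an iterated extension of semistable objects of strictly decreasing phases, its Harder--Narasimhan (HN) factors.
\end{itemize}
It follows from these that the HN factor of largest phase has a nonzero morphism to $E$, and that $E$ has a nonzero morphism to the HN factor of smallest phase.

The category $\PP(1)$ is abelian: it is the Serre subcategory defined by $\Im Z=0$ in the heart $\PP((0,1])$. Its simple objects are the stable objects of phase $1$. So if $F,E\in\PP(1)$ and $F$ is stable, then every nonzero morphism $F\to E$ is injective, and its cone is $E/F\in\PP(1)$.

The stability conditions in \cite{BM} also satisfy the support property, which bounds $|Z|$ away from zero on semistable objects. We use this only to know that $\PP(1)$ has finite length. Two objects of $\PP(1)$ are $S$-equivalent if they have the same Jordan--H\"older factors, counted with multiplicity.

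\section{Positivity over a smooth curve}\label{sec:positivity}

Throughout this section, $C$ is a smooth connected projective curve of genus $g$. By a \emph{family in $\PP(1)$} we mean an object $\EE\in\Db(C\times X)$ whose fibers $\EE_c$ all lie in $\PP(1)$ and have the same numerical class; we allow $\EE=0$. Its \emph{degree} is
\[
d(\EE):=\Im Z(\Phi_\EE(\OO_C)).
\]

\begin{Prop}\label{prop:curve}
Every family $\EE$ in $\PP(1)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $d(\EE)=0$, and all fibers are $S$-equivalent.
\item[(ii)] $d(\EE)>0$, and each $S$-equivalence class contains $\EE_c$ for only finitely many $c$.
\end{enumerate}
\end{Prop}

We need one lemma, in which stability plays no role. Recall that a functor is cohomological if it takes exact triangles to long exact sequences.

\begin{Lem}\label{lem:key}
Let $H$ be a covariant $\C$-linear cohomological functor from $\Db(C)$ to finite-dimensional vector spaces, such that $H(k(c)[-1])=0$ for all $c\in C$. The following are equivalent:
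\begin{enumerate}
\item[(a)] $H(k(c))\ne0$ for infinitely many $c\in C$.
\item[(b)] $H(L)\neq0$ for some line bundle $L$.
\item[(c)] There are a line bundle $L$ and an element $h\in H(L)$ whose image in $H(L|_c)$ is nonzero for every $c\in C$.
\end{enumerate}
\end{Lem}

\begin{proof}
The implication (c)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(b): Choose $n>\dim H(\OO_C[1])$ distinct points $c_i$ with $H(k(c_i))\neq0$. In the exact sequence
\[
H\bigl(\OO_C(c_1+\dots+c_n)\bigr)\to\bigoplus_{i=1}^nH(k(c_i))\to H(\OO_C[1])
\]
the second map cannot be injective, so the first term is nonzero.

(b)$\Rightarrow$(c): For every line bundle $L$ and every point $c$, the hypothesis on $H$ gives an exact sequence
\begin{equation}\label{eq:exact}
0\to H(L(-c))\to H(L)\to H(L|_c).
\end{equation}
Up to isomorphism, a nonzero map of line bundles is a composition of inclusions of the form $L(-c)\subset L$. Hence $H$ takes it to an injection.

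Choose a line bundle $L_0$ minimizing $\dim H(L_0)$, and a line bundle $L_1$ with two linearly independent maps $s,t\colon L_1\to L_0$. The maps $H(t)$ and $H(s-\lambda t)$, for $\lambda\in\C$, are injective, and so bijective by minimality. Thus
\[
H(s)H(t)^{-1}-\lambda=H(s-\lambda t)H(t)^{-1}
\]
is invertible for all $\lambda$. The endomorphism $H(s)H(t)^{-1}$ of $H(L_0)$ has no eigenvalue, and therefore $H(L_0)=0$.

By Riemann--Roch, every line bundle of degree at most $\deg L_0-g$ has a nonzero map to $L_0$, so $H$ vanishes on it. Together with (b), this shows that there is a line bundle $L$ of least degree with $H(L)\ne0$. Then $H(L(-c))=0$ for every $c$, and by \eqref{eq:exact} any nonzero $h\in H(L)$ is as required.
\end{proof}

If $\EE$ is a family in $\PP(1)$, then $\Phi_\EE(k(c)[-1])=\EE_c[-1]$ lies in $\PP(0)$. Hence the lemma applies to each of the functors
\begin{align*}
H_A&:=\Hom(A,\Phi_\EE(-)), &&\text{for $A$ semistable of phase $\geq1$,}\\
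H^B&:=\Hom(\Phi_\EE(-),B)^*, &&\text{for $B$ semistable of phase $<0$.}
\end{align*}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Fix $c_0\in C$. We use induction on the length of $\EE_{c_0}$ in $\PP(1)$. If $\EE_{c_0}=0$, then every fiber has central charge $0$ and so vanishes. By Nakayama's lemma $\EE=0$, and (i) holds. Otherwise all fibers are nonzero, and there are two cases.

\smallskip
\noindent\textbf{Case 1:} \emph{Some stable $F\in\PP(1)$ has $\Hom(F,\EE_c)\ne0$ for infinitely many $c$.}

Apply the implication (a)$\Rightarrow$(c) to $H_F$, and let $h\colon F\to\Phi_\EE(L)$ be the resulting element. It is adjoint to a morphism $\tilde h\colon p_X^*F\to\EE\otimes p_C^*L$. The map $\EE\otimes p_C^*L\to\EE\otimes p_C^*(L|_c)$ is restriction to $\{c\}\times X$, so the image of $h$ in $H_F(L|_c)\cong\Hom(F,\EE_c)$ is the restriction of $\tilde h$ to that fiber. Thus $\tilde h$ is nonzero on every fiber. Twist it by $L^{-1}$ and complete it to an exact triangle
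\begin{equation}\label{eq:triangle}
L^{-1}\boxtimes F\to\EE\to\EE'.
\end{equation}
Since $F$ is stable, $\EE'_c\cong\EE_c/F$ lies in $\PP(1)$ for every $c$. So $\EE'$ is a family in $\PP(1)$, and the induction hypothesis applies to it.

Each fiber has lost one Jordan--H\"older factor $F$. Hence $\EE_c$ and $\EE_{c'}$ are $S$-equivalent if and only if $\EE'_c$ and $\EE'_{c'}$ are. Pushing \eqref{eq:triangle} forward to $X$ gives
\[
d(\EE)=d(\EE')+\chi(C,L^{-1})\,\Im Z(F)=d(\EE').
\]
Therefore $\EE$ satisfies the same alternative as $\EE'$.

\smallskip
\noindent\textbf{Case 2:} \emph{Every stable $F\in\PP(1)$ has $\Hom(F,\EE_c)=0$ for all but finitely many $c$.}

We prove (ii). A fiber in a given $S$-equivalence class has one of the finitely many stable factors of that class as a subobject. So each class occurs for only finitely many $c$.

Next, let $A$ be semistable of phase $\ge1$. Then $H_A(k(c))=\Hom(A,\EE_c)$ vanishes for all but finitely many $c$. For phase $>1$ this is automatic, and for phase $1$ it follows from our assumption, applied to the stable factors of $A$. If $B$ is semistable of phase $<0$, then $H^B(k(c))=\Hom(\EE_c,B)^*$ vanishes for all $c$. By the equivalence of (a) and (b), the functors $H_A$ and $H^B$ vanish on every line bundle $L$. Consequently all HN factors of $\Phi_\EE(L)$ have phase in $[0,1)$.

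Now take $L=\OO_C(nc_0)$ with $n\gg0$. As $Z(\EE_{c_0})\in\R_{<0}$, the number
\[
Z(\Phi_\EE(L))=Z(\Phi_\EE(\OO_C))+nZ(\EE_{c_0})
\]
has negative real part, and its imaginary part is $d(\EE)$. Some HN factor of $\Phi_\EE(L)$ must then have phase in $(\frac12,1)$. This factor has $\Im Z>0$, and all others have $\Im Z\ge0$. Hence $d(\EE)>0$.
\end{proof}

\begin{Rem}
If $d(\EE)=0$, then Case 2 never occurs in the induction. The triangles \eqref{eq:triangle} then exhibit $\EE$ as an iterated extension of families $M_i\boxtimes F_i$, with $M_i$ a line bundle and $F_i$ stable, and they induce a Jordan--H\"older filtration on every fiber. Compare \cite[Lemma 3.9]{BM}, where finitely many fibers are excluded.
\end{Rem}

\section{The divisor class on an arbitrary base}\label{sec:divisor}

It remains to normalize curves, and to check that \eqref{eq:ell} comes from a divisor class. The latter is the usual computation with determinant line bundles, as in \cite[Proposition 4.4]{BM}; we include it for completeness.

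\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi$ be the phase of the fibers. Replace $Z$ by $-Z/Z(v)$, and $\PP(t)$ by $\PP(t+\phi-1)$. This changes neither \eqref{eq:ell} nor $S$-equivalence. We may thus assume that $Z(v)=-1$, that the fibers lie in $\PP(1)$, and that $\ell_{\sigma,\EE}.C=\Im Z(\Phi_\EE(\OO_C))$.

Let $\nu\colon\widetilde C\to C$ be the normalization of an integral projective curve $C\subset S$, and let $\widetilde\EE$ be the pull-back of $\EE$ to $\widetilde C\times X$. The sheaf $\nu_*\OO_{\widetilde C}/\OO_C$ has finite length, say $\delta$. By the projection formula,
\[
[\Phi_{\widetilde\EE}(\OO_{\widetilde C})]=[\Phi_\EE(\nu_*\OO_{\widetilde C})]=[\Phi_\EE(\OO_C)]+\delta v
\]
in $\Knum(X)$, and so $d(\widetilde\EE)=\ell_{\sigma,\EE}.C$. The map $\nu$ is finite and surjective, and $\widetilde\EE_x=\EE_{\nu(x)}$. Hence Proposition \ref{prop:curve}, applied to $\widetilde\EE$, gives (i) or (ii) for $C$.

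The Euler form is nondegenerate on the finite-dimensional space $\Knum(X)\otimes\R$. We can therefore write $\Im Z=\sum_j a_j\,\chi(G_j,-)$, a finite sum with $a_j\in\R$ and $G_j\in\Db(X)$. Since $X$ is smooth, the $S$-perfect complex $\EE$ is perfect. Since $p_S$ is flat and proper, $K_j:=p_{S*}(\EE\otimes p_X^*G_j^\vee)$ is a perfect complex on $S$. It has rank $\chi(G_j,v)$, so that
\begin{equation}\label{eq:rank}
\sum_j a_j\rk K_j=\Im Z(v)=0.
\end{equation}
The projection formula and Riemann--Roch on $C$ give
\[
\chi(G_j,\Phi_\EE(\OO_C))=\chi(C,K_j|_C)=\deg(\det K_j|_C)+\chi(\OO_C)\rk K_j.
\]
Multiply by $a_j$ and sum over $j$. By \eqref{eq:rank}, the number $\ell_{\sigma,\EE}.C$ is the degree on $C$ of the class $\sum_ja_j[\det K_j]\in N^1(S)$. Finally, twisting $\EE$ by a line bundle $N$ from $S$ adds $(\sum_ja_j\rk K_j)[N]=0$ to this class.
\end{proof}

\end{document}
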